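\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}

\title[Commuting elements and the regular representation]{Torsion in the space of commuting elements and the regular representation of the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact connected Lie group $G$ with Weyl group $W$ and for $m\ge 2$, the identity component of the space of commuting $m$-tuples in $G$ has $p$-torsion in homology exactly when $p$ divides $|W|$. Kishimoto and Takeda proved this for $SU(n),G_2,F_4,E_6$, and Gritschacher and Hone proved it in general by a case-by-case reduction to $U(p)$. We give a short proof which treats all groups and all primes at once, and which also produces $p$-torsion in $K$-theory. We show that in the absence of such torsion, the regular representation of $W$ would be divisible by $|W|$ in a localized representation ring, which its character rules out.
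\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. The commuting $m$-tuples in $G$ form a subspace $\Hom(\Z^m,G)$ of $G^m$, and we write $\Hom(\Z^m,G)_1$ for the component of $(1,\ldots,1)$. This paper concerns the primes at which the integral homology of this component has torsion.

Baird \cite{B} determined the cohomology of $\Hom(\Z^m,G)_1$ over fields in which $|W|$ is invertible, and deduced that every torsion prime divides $|W|$. The difficulty lies in the converse. For $SU(2)$, it follows from computations of Adem and Cohen \cite{AC}, Baird, Jeffrey and Selick \cite{BJS} and Crabb \cite{C}. Kishimoto and Takeda \cite{KT} proved it for $SU(n),G_2,F_4,E_6$, and conjectured it for all $G$. They decompose $\Hom(\Z^m,G)_1$ as a homotopy colimit over the Weyl alcove, isolate one line of the resulting spectral sequence, and count colorings of extended Dynkin diagrams.

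The conjecture was recently settled by Gritschacher and Hone \cite{GH}, whose paper is the closest to the present one. They pass to smaller centralizers by Smith theory, reach type $A_{p-1}$ by going through the Dynkin diagrams, and reduce further to $U(p)$. For $U(p)$, they prove that a Serre spectral sequence degenerates and splits, and then obtain the torsion from the computation by Guerra and Jana of the mod $p$ cohomology of the unordered flag manifold.

\subsection{Results}

We give a direct proof of the general statement, which contains the torsion theorems of \cite{KT}.

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group, let $m\ge 2$, and let $p$ be a prime. Then $H_*(\Hom(\Z^m,G)_1;\Z)$ has $p$-torsion if and only if $p$ divides $|W|$. In particular, the torsion primes for $G=SU(n)$ are the primes $p\le n$.
\end{theorem}

Theorem \ref{main} is due to \cite{KT,GH}, and our contribution is the proof. It needs no classification, no induction on $G$ and no computation for a particular group. It also locates the torsion in complex $K$-theory, which is a stronger conclusion.

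\begin{theorem}\label{main K}
If $m\ge 2$ and $p$ divides $|W|$, then $K^*(\Hom(\Z^m,G)_1)$ has $p$-torsion.
\end{theorem}

Kishimoto and Takeda also computed the top homology. For completeness, Section \ref{Top homology} recovers it by a short argument, which the two theorems above do not use.

\subsection{Summary of proof}

It is enough to consider $X=\Hom(\Z^2,G)_1$, on which $G$ acts by conjugation. The proof has three steps. First, we show that for a circle action whose fixed set has the same total Betti number as the whole space, the absence of $p$-torsion allows divisibility in equivariant $K$-theory to be tested on the fixed set. Second, we pull back a Bott class from $X/G=T^2/W$, where $T^2=T\times T$, to a class $\alpha$ on $X$. On $T^2$, it is the class of a free $W$-orbit. So it is divisible by $|W|$ nonequivariantly, while its equivariant index is the regular representation. Third, we choose a circle in $G$ whose fixed set in $X$ is a conjugate of $T^2$ and which passes through an element of $N(T)-T$ of $p$-power order. The two properties of $\alpha$ then contradict each other unless there is $p$-torsion.

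Several ingredients have precedents. Comparing the total Betti number of $X$ with those of fixed sets of the conjugation action is also the starting point of \cite{GH}. Our first step is a $K$-theoretic form of the classical Betti number criterion for equivariant formality. It relies on the fact that $K$-theoretic Euler classes remain non-zero-divisors in the presence of torsion, as in Harada and Landweber \cite{HL}. Adem and G\'omez \cite{AG} studied freeness of the equivariant $K$-theory of spaces of commuting elements, and found that it fails integrally for pairs in $SU(2)$. Comparing the values of an index at $1$ and at an element of $p$-power order is a device of Atiyah and Bott \cite{AB}.

\section{Divisibility in equivariant $K$-theory}\label{Divisibility}

This section carries out the first step. We use complex equivariant $K$-theory as in \cite{S}, and write $K^*=K^0\oplus K^1$ and $K=K^0$. The representation ring of the circle is $R(S^1)=\Z[t^{\pm1}]$. For a finite complex $Y$, we put $b(Y)=\dim H^*(Y;\Q)$, which is also the rank of $K^*(Y)$.

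\begin{proposition}\label{divisibility}
Let $Y$ be a finite $S^1$-CW complex with fixed set $F$. Suppose that $b(F)=b(Y)$ and that $K^*(Y)$ has no $p$-torsion. If the restriction of $\alpha\in K_{S^1}(Y)$ to $F$ is divisible by a positive integer $N$, then $s\alpha$ is divisible by $N$ for some $s\in\Z[t^{\pm1}]$ such that $s(1)$ is prime to $p$.
\end{proposition}

\begin{proof}
Put $b=b(Y)$. Let $R$ and $M$ be the localizations of $\Z[t^{\pm1}]$ and $K^*_{S^1}(Y)$ at the maximal ideal $(p,t-1)$. We have to show $\alpha\in NM$.

The space $Y$ is obtained from $F$ by attaching finitely many cells $S^1/(\Z/j)\times D^i$, each with relative $K$-theory $\Z[t^{\pm1}]/(t^j-1)$. So $K^*_{S^1}(Y,F)$ is finitely generated over $\Z[t^{\pm1}]$ and is annihilated by a monic polynomial $e$, the product of these $t^j-1$. Then $e$ annihilates the kernel and the cokernel of the restriction
\begin{equation}\label{restriction}
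  K^*_{S^1}(Y)\to K^*_{S^1}(F)=K^*(F)\otimes\Z[t^{\pm1}],
\end{equation}
and $M$ is a finitely generated $R$-module of rank $b(F)=b$.

On the other hand, the Gysin exact sequence
\[
  K^*_{S^1}(Y)\xrightarrow{1-t}K^*_{S^1}(Y)\to K^*_{S^1}(Y\times S^1)=K^*(Y)
\]
embeds $M/(1-t)M$ into $K^*(Y)_{(p)}\cong\Z_{(p)}^b$. So $M$ is generated by $b$ elements by Nakayama's lemma. Since $R$ is a domain and $M$ has rank $b$, we get $M\cong R^b$.

Now write $\alpha|_F=N\delta$. Then $e\delta$ is the image of some $\delta'$ under \eqref{restriction}, and $e\alpha-N\delta'$ lies in the kernel. Thus $e^2\alpha\in NM$. Being monic, $e$ is a non-zero-divisor on $(\Z/N)[t^{\pm1}]$, hence on $M/NM\cong(R/N)^b$. Therefore $\alpha\in NM$.
\end{proof}

\section{The class $\alpha$}\label{the class}

This section constructs the class to which Proposition \ref{divisibility} will be applied. From now on, $n$ is the rank of $G$, $\t$ is the Lie algebra of $T$, and $X_m=\Hom(\Z^m,G)_1$. We assume $n\ge 1$. The only result on commuting elements that we quote is the following \cite[Lemma 4.2 and Theorem 4.3]{B}, on which \cite{KT} and \cite{GH} also rely.

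\begin{theorem}[Baird]\label{Baird}
Every element of $X_m$ is conjugate to an element of $T^m$. For a field $\F$ in which $|W|$ is invertible,
\[
  H^*(X_m;\F)\cong H^*(G/T\times T^m;\F)^W.
\]
\end{theorem}

We record its standard consequences, which are also in \cite{B}.

\begin{lemma}\label{basic}
\begin{enumerate}
  \item The natural map $T^m/W\to X_m/G$ is a homeomorphism.
  \item $b(X_m)=b(T^m)$.
  \item If $p$ does not divide $|W|$, then $H_*(X_m;\Z)$ has no $p$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x$ and $gxg^{-1}$ lie in $T^m$, then $T$ and $g^{-1}Tg$ are maximal tori of the centralizer of $x$. They are conjugate there, so $g$ can be replaced by an element of the normalizer $N(T)$. Thus the map is a continuous bijection of compact Hausdorff spaces.

\noindent(2) The group $W$ acts freely on $G/T$, whose integral cohomology is free of rank $|W|$ and lies in even degrees. By the Lefschetz fixed point theorem, $H^*(G/T;\Q)$ is the regular representation. So the invariants in $H^*(G/T;\Q)\otimes H^*(T^m;\Q)$ have dimension $b(T^m)$.

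\noindent(3) Averaging over $W$ is an idempotent on the free $\Z_{(p)}$-module $H^*(G/T\times T^m;\Z_{(p)})$, so it has the same rank over $\Q$ and over $\F_p$. Then $\dim H^*(X_m;\F_p)=b(X_m)$, and the universal coefficient theorem applies.
\end{proof}

Next, we recall the direct image in $K$-theory \cite{AS}. If a finite group $C$ acts holomorphically on a closed complex manifold $V$, then the direct image along $V\to *$ is an $R(C)$-linear map
\[
  \ind\colon K_C(V)\to R(C).
\]
A finite invariant subset $O\subset V$ has a class $[O]\in K_C(V)$, namely the Thom class of its tubular neighborhood extended by zero. Since direct images are functorial, $\ind[O]$ is the permutation representation $\C[O]$.

We apply this to $V=T^2$. The identification $\t\oplus\t=\t\otimes\C$ makes $T^2$ a complex torus on which $W$ acts holomorphically. The fixed set of each $w\ne 1$ has positive codimension, so there is a free orbit $O$. Take an open ball $B$ centered at a point of $O$, so small that its translates by $W$ are disjoint. By Lemma \ref{basic}, $B$ is identified with an open subset of $X_2/G$. Collapsing its complement, we get a $G$-invariant map
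\[
  f\colon X_2\to X_2/G=T^2/W\to B\cup\{\infty\}=S^{2n}.
\]
Let $\beta\in\widetilde{K}(S^{2n})$ be the Bott class, that is, the Thom class of $B$, with the trivial action of $G$. We define
\[
  \alpha=f^*\beta\in K_G(X_2).
\]

\begin{lemma}\label{alpha}
\begin{enumerate}
  \item For any maximal torus $T'$, the restriction of $\alpha$ to $K_{T'}(T'\times T')$ is divisible by $|W|$.
  \item For any finite subgroup $C$ of $N(T)$, the restriction of $\alpha$ to $K_C(T^2)$ has index $\C[W]$, on which $C$ acts by left translation.
\end{enumerate}
\end{lemma}

\begin{proof}
On $T^2$, the map $f$ collapses the complement of the tubular neighborhood $W\times B$ of $O$ and then projects to $B$. Since $W$ acts holomorphically, $\alpha$ restricts to $[O]\in K_C(T^2)$, which gives (2).

Nonequivariantly, all points of the connected complex manifold $T^2$ have the same class, so $(f|_{T^2})^*\beta=[O]$ is divisible by $|W|$ in $K(T^2)$. Since $f$ is $G$-invariant, the same holds in $K(T'\times T')$. As $T'$ acts trivially on $T'\times T'$ and on $\beta$, (1) follows.
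\end{proof}

\section{Existence of torsion}\label{Existence of torsion}

This section chooses the circle and proves Theorems \ref{main} and \ref{main K}.

\begin{lemma}\label{circle}
If $p$ divides $|W|$, then there are a homomorphism $\lambda\colon S^1\to G$ and an element $\zeta\in S^1$ of order $q=p^a>1$ such that
\begin{enumerate}
  \item $\lambda(\zeta)$ has order $q$ and lies in $N(T)-T$, and
  \item the centralizer of $\lambda(S^1)$ is a maximal torus $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in N(T)$ represent an element of order $p$ in $W$. Elements of finite order are dense in the compact abelian Lie group $\overline{\langle g\rangle}$, so we may assume that $g$ has finite order $qr$, where $q$ is a power of $p$ and $r$ is prime to $p$. Then $c=g^r$ has order $q$ and lies in $N(T)-T$.

Put $\zeta=\exp(2\pi i/q)$, and let $T'\cong(S^1)^n$ be a maximal torus containing $c$. Choose homomorphisms $\lambda_0,\mu\colon S^1\to T'$ such that $\lambda_0(\zeta)=c$ and no root is trivial on $\mu(S^1)$. Then $\lambda=\lambda_0\mu^{qk}$ sends $\zeta$ to $c$, and for large $k$ no root is trivial on $\lambda(S^1)$. Since the centralizer of a torus in $G$ is connected, the centralizer of $\lambda(S^1)$ is $T'$.
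\end{proof}

\begin{proof}[Proof of Theorem \ref{main K}]
Inserting and forgetting the last $m-2$ entries shows that $X_2$ is a retract of $X_m$, so we may assume $m=2$. Suppose that $K^*(X_2)$ has no $p$-torsion.

Let $S^1$ act on $X_2$ by conjugation through the homomorphism $\lambda$ of Lemma \ref{circle}. As a compact invariant semialgebraic subset of a representation of $S^1$, the space $X_2$ is a finite $S^1$-CW complex \cite{PS}. Its fixed set is $T'\times T'$. By Lemmas \ref{basic} (2) and \ref{alpha} (1), Proposition \ref{divisibility} applies with $N=|W|$, and we get
\[
  s\alpha=|W|\gamma
\]
for some $\gamma\in K_{S^1}(X_2)$ and $s\in\Z[t^{\pm1}]$ with $s(1)$ prime to $p$.

Through $\lambda$, the group $C=\langle\zeta\rangle$ is a subgroup of $N(T)$, so it preserves $T^2\subset X_2$. Restrict the last equation to $K_C(T^2)$ and take the index. By Lemma \ref{alpha} (2),
\[
  s\cdot\C[W]=|W|\,\chi\quad\text{in }R(C)=\Z[t]/(t^q-1)
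\]
for some polynomial $\chi\in\Z[t]$. The character of $\C[W]$ is $|W|$ at $1$, and it is $0$ at $\zeta$ because $\lambda(\zeta)\notin T$. Thus
\[
  \chi(1)=s(1)\quad\text{and}\quad\chi(\zeta)=0.
\]
By the second equality, the cyclotomic polynomial $\Phi_q$ divides $\chi$. Then $p=\Phi_q(1)$ divides $\chi(1)=s(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The only if part is Lemma \ref{basic} (3). Suppose that $H_*(X_m;\Z)$ has no $p$-torsion. The Atiyah--Hirzebruch spectral sequence for $K^*(X_m)_{(p)}$ collapses rationally \cite{AH} and has a torsion-free $E_2$-term. So it collapses, and $K^*(X_m)$ has no $p$-torsion. By Theorem \ref{main K}, $p$ does not divide $|W|$.
\end{proof}

\section{Top homology}\label{Top homology}

This section derives the top homology \cite[Theorem 1.4]{KT} from Theorem \ref{Baird}. In rank one there is a free summand, which is omitted in the arXiv statement of that theorem.

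\begin{theorem}\label{top}
Let $G$ be simple of rank $n$, let $m\ge 1$, and put $D=\dim G+n(m-1)$. If $m$ is odd, then the top homology of $X_m$ is $H_D(X_m)\cong\Z$. If $m$ is even, then it is
\[
  H_{D-1}(X_m)\cong
  \begin{cases}
    \Z/2&n\ge 2\\
    \Z/2\oplus\Z^m&n=1.
  \end{cases}
\]
\end{theorem}

\begin{proof}
Since $X_1=G$, we may assume $m\ge 2$. Let $U\subset T^m$ be the set on which $W$ acts freely. Its complement is a finite union of closed subgroups of codimension at least $m$, so $U$ is connected. For $x\in U$, the identity component of the centralizer of $x$ has trivial Weyl group, so it is $T$. Then the centralizer lies in $N(T)$, and hence equals $T$. Together with Lemma \ref{basic} (1), this shows that the conjugates of $U$ form an open subset of $X_m$ homeomorphic to the connected $D$-manifold $G/T\times_WU$. The rest of $X_m$ is the image of $G/T\times(T^m-U)$, a compact semialgebraic set of dimension at most $D-2$. Thus $\dim X_m=D$ and
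\[
  H^D(X_m;\Z)\cong H^D_c(G/T\times_WU;\Z).
\]

An element $w\in W$ multiplies the orientations of $T$ and of $G/T$ by $\det w$. So the manifold is orientable exactly when $m$ is odd, and $H^D(X_m;\Z)$ is $\Z$ for $m$ odd and $\Z/2$ for $m$ even. By the universal coefficient theorem, this settles the odd case. It also shows that for $m$ even, $H_D(X_m)=0$ and the torsion subgroup of $H_{D-1}(X_m)$ is $\Z/2$. In that case, Theorem \ref{Baird} and Poincar\'e duality for $G/T\times T^m$ give
\[
  H^{D-1}(X_m;\R)\cong\bigl((\t\otimes\det)^W\bigr)^{\oplus m}.
\]
Since $\t$ is an irreducible representation of $W$, this is $0$ for $n\ge 2$. For $n=1$ we have $\t=\det$, so it is $\R^m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Adem and F.R. Cohen, Commuting elements and spaces of homomorphisms, Math. Ann. \textbf{338} (2007), 587--626.

\bibitem{AG} A. Adem and J.M. G\'omez, Equivariant $K$-theory of compact Lie group actions with maximal rank isotropy, J. Topol. \textbf{5} (2012), 431--457.

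\bibitem{AB} M.F. Atiyah and R. Bott, A Lefschetz fixed point formula for elliptic complexes: II. Applications, Ann. of Math. \textbf{88} (1968), 451--491.

\bibitem{AH} M.F. Atiyah and F. Hirzebruch, Vector bundles and homogeneous spaces, Proc. Sympos. Pure Math. \textbf{3}, Amer. Math. Soc., 1961, 7--38.

\bibitem{AS} M.F. Atiyah and I.M. Singer, The index of elliptic operators: I, Ann. of Math. \textbf{87} (1968), 484--530.

\bibitem{B} T.J. Baird, Cohomology of the space of commuting $n$-tuples in a compact Lie group, Algebr. Geom. Topol. \textbf{7} (2007), 737--754.

\bibitem{BJS} T. Baird, L.C. Jeffrey and P. Selick, The space of commuting $n$-tuples in $SU(2)$, Illinois J. Math. \textbf{55} (2011), 805--813.

\bibitem{C} M.C. Crabb, Spaces of commuting elements in $SU(2)$, Proc. Edinb. Math. Soc. \textbf{54} (2011), 67--75.

\bibitem{GH} S. Gritschacher and C. Hone, Torsion primes for spaces of commuting elements in Lie groups, arXiv:2608.21191.

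\bibitem{HL} M. Harada and G.D. Landweber, Surjectivity for Hamiltonian $G$-spaces in $K$-theory, Trans. Amer. Math. Soc. \textbf{359} (2007), 6001--6025.

\bibitem{KT} D. Kishimoto and M. Takeda, Torsion in the space of commuting elements in a Lie group, arXiv:2103.11662.

\bibitem{PS} D.H. Park and D.Y. Suh, Semialgebraic $G$ CW complex structure of semialgebraic $G$ spaces, J. Korean Math. Soc. \textbf{35} (1998), 371--386.

\bibitem{S} G. Segal, Equivariant $K$-theory, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 129--151.

\end{thebibliography}

\end{document}
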